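\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\bS}{{\bf S}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bP}{{\bf P}}
\newcommand{\R}{{\bf R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Maximum modulus estimate by duality]{A short proof of the maximum modulus estimate for the nonstationary Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximum modulus estimate of Chang and Choe for the nonstationary Stokes equations in a bounded $C^2$ domain is deduced from the $L^q$ resolvent estimate. Neither the Green's matrix nor the Poisson kernel of the Stokes equations is used. The main step is a weighted boundary estimate for the adjoint flow, obtained by multiplying the flow by a coordinate function. Up to a bounded error, the velocity is the tangential gradient of a single layer potential minus a time average of this gradient at the same point.
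\end{abstract}

\maketitle

\section{Introduction}

A short proof is given of the maximum modulus estimate of Chang and Choe \cite{CC}. For stationary Stokes flow, the velocity is bounded by a constant times its maximum on the boundary. We refer to Maremonti and Russo \cite{MR} for smooth domains and to Shen \cite{Sh2} for Lipschitz domains in $\R^3$.

For time dependent flow, Solonnikov \cite{So} proved such a bound for continuous tangential data in convex $C^{2,\alpha}$ domains. Chang and Choe treated all bounded data in $C^2$ domains and isolated the part of the velocity which can be unbounded; see \cite{CC2,CCK} for sequels. Theirs is the only proof of this theorem known to us. It starts from pointwise bounds for the Green's matrix of the half space and computes the $L^1$ norm of the Poisson kernel. It then flattens the boundary and estimates the perturbation of the Green's matrix by the $L^q$ theory with prescribed divergence. For interior points it uses the layer potentials of Shen \cite{Sh1}. Of these tools we keep only the $L^q$ theory, in its resolvent form.

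Let $\Om\subset\R^n$, $n\ge2$, be a bounded connected $C^2$ domain with outward unit normal $N$, and let $0<T<\infty$. The problem is
\begin{equation}\label{stokes}
\begin{array}{ll}
u_t-\De u+\na p=0,\quad \dv u=0 & \mbox{in }\Om\times(0,T),\\[1mm]
u|_{t=0}=0,\qquad u|_{\pa\Om\times(0,T)}=g, &
\end{array}
\end{equation}
where $g$ is bounded and $\int_{\pa\Om}g\cdot N\,d\sigma=0$ for almost every $t$. We extend $u$ and $g$ by zero to $t<0$. By a solution we mean a field $u\in L^2(\Om\times(0,T))$ such that
\begin{align}
\int_\Om u\cdot\na\eta&=\int_{\pa\Om}(g\cdot N)\,\eta\,d\sigma,\label{weak1}\\
\frac{d}{dt}\int_\Om u\cdot\varphi&=\int_\Om u\cdot\De\varphi-\int_{\pa\Om}g\cdot\pa_N\varphi\,d\sigma\label{weak2}
\end{align}
as distributions on $(-\infty,T)$, for all $\eta\in W^{1,2}(\Om)$ and all solenoidal $\varphi\in W^{2,2}(\Om)\cap W^{1,2}_0(\Om)$. Strong solutions satisfy these identities by Green's formula. So does the solution of \cite{Sh1} used in \cite{CC}, since it depends continuously on $g\in L^2$ and is a strong solution for a dense set of data.

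For $x\in\Om$ let $d=\dist(x,\pa\Om)$, let $\bar x$ be a nearest boundary point, and let $\Pi$ be the tangent plane at $\bar x$, with normal $N(\bar x)$. The components of a vector $v$ at $x$ are $v_N=(v\cdot N(\bar x))N(\bar x)$ and $v_T=v-v_N$. Let $E$ and $\Ga$ be the fundamental solutions of $-\De$ and $\pa_t-\De$. The single layer potential, the composite kernel and the composite potential are
\begin{align*}
\bS(f)(x)&=\int_{\pa\Om}E(x-y)f(y)\,d\sigma(y),\\
\kappa(x,y,t)&=\int_{\Pi}\pa_{N(z)}\Ga(x-z,t)\,E(z-y)\,d\sigma(z),\\
\bT(f)(x,t)&=4\int_0^t\!\int_{\pa\Om}\kappa(x,y,t-s)f(y,s)\,d\sigma(y)\,ds .
\end{align*}
The plane $\Pi$ is held fixed when $\bT(f)$ is differentiated.

\begin{theo}\label{main}
Let $u$ be a solution of \eqref{stokes} and let $M=\|g\|_{L^\infty(\pa\Om\times(0,T))}$. There is a constant $C(\Om)$, independent of $T$, such that
\begin{align*}
\|u_N\|_{L^\infty(\Om\times(0,T))}&\le C(\Om)M,\\
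\|u_T-2\na\bS(g\cdot N)_T-\na\bT(g\cdot N)_T\|_{L^\infty(\Om\times(0,T))}&\le C(\Om)M .
\end{align*}
\end{theo}

With $\|f\|_{Dini}=\sup_{y\in\pa\Om}\int_0^1\sup_{z\in\pa\Om,\,|z-y|<r}|f(z)-f(y)|\,\frac{dr}{r}$, the whole velocity is estimated as follows.

\begin{coro}\label{dini}
Under the same assumptions,
\[
\|u\|_{L^\infty(\Om\times(0,T))}\le C(\Om)\Big(M+\sup_{0<t<T}\|g(\cdot,t)\cdot N\|_{Dini}\Big).
\]
\end{coro}

Theorem \ref{main} is Theorem 1.1 of \cite{CC}, with two corrections to the printed statement. First, the factor $2$ is missing there, and no other choice of coefficients gives a true estimate. Second, $\kappa$ is printed there as a convolution kernel with $\pa\Om$ in place of $\Pi$. This convolution makes sense only for a flat boundary, and the proof in \cite{CC} uses the kernel of the tangent half space, as we do. Both points are justified in Section 5, which is not needed for the proof. There we also obtain the theorem with $\pa\Om$ in place of $\Pi$. That version holds as it stands in $C^{2,\alpha}$ domains, and in $C^2$ domains it requires one explicit extra term.

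The proof is by duality. Averages of $u$ near $x$ are boundary integrals against $\pa_N\Phi$, where $\Phi$ is the Stokes flow issuing from a bump at $x$. To bound $\pa_N\Phi$ in $L^1$ we need decay in $|y-x|$. Since the boundary has dimension $n-1$, one power of $|y-x|$ is enough. We get it by applying the resolvent estimate to $(y_j-x_j)\Phi$, and Sobolev's inequality controls all the resulting error terms, including the pressure.

Several ingredients are borrowed. Estimating moments is a familiar way to study the spatial decay of flows; see for instance \cite{HM}. Maximum norm bounds for the Stokes semigroup were derived from the $L^q$ resolvent estimate in \cite{AGH,GS}, by cut-off functions and an additional pressure estimate; we do not use those results. Removing the normal data by a harmonic gradient is classical. Solenoidal boundary layer correctors are standard in the vanishing viscosity problem \cite{Ka}, and the interior estimate below is in the manner of Serrin \cite{Se}.

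\section{Kernels on the tangent plane}

From now on $x\in\Om$ is fixed, $C$ depends only on $\Om$ and on the exponents in use, and $O(X)$ is a quantity bounded by $CX$. We choose coordinates $y=(y',y_n)$ with $\bar x=0$, $x=(0,d)$ and $N(0)=-e_n$, so that $\Pi=\{y_n=0\}$. Note that $|y|\le2|y-x|$ on $\pa\Om$. For some $r_0=r_0(\Om)$, the boundary consists of a patch $\{(y',\psi(y')):|y'|<r_0\}$ and a part outside $B(0,r_0)$, where
\[
|\psi(y')|\le C|y'|^2,\qquad |\na\psi(y')|\le \min(C|y'|,1).
\]
We put
\[
\La(R)=\log\Big(2+\frac Rd\Big),\qquad k(z,t)=\frac{z}{\sqrt{4\pi}\,t^{3/2}}\,e^{-z^2/4t}\quad(z,t>0).
\]
Thus $k$ is the Poisson kernel of the heat equation on the half line, and $\int_0^\infty k\,dt=1$.

We use two classical facts about the Laplace equation (see \cite[Chapter 3]{Fo} and \cite{FJR,Ve}).
\begin{itemize}
\item[(P1)] For $1<q<\infty$, the nontangential maximal function of $\na\bS(h)$ has $L^q(\pa\Om)$ norm at most $C\|h\|_{L^q(\pa\Om)}$. The interior boundary values of $\na \bS(h)$ exist almost everywhere, and their normal component is $\frac12h+K^*h$, where $K^*$ has the kernel $N(y)\cdot\na E(y-z)=O(|y-z|^{2-n})$.
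\item[(P2)] $K^*$ is bounded from $L^\infty(\pa\Om)$ to $C^{1/2}(\pa\Om)$, and $\frac12+K^*$ is invertible on the space of bounded functions with mean zero.
\end{itemize}

\begin{lemm}\label{single}
Let $|h|\le1$ on $\pa\Om$, $1<q<\infty$ and $R\ge d$. Then
\begin{gather}
|\pa_n\bS(h)(x)|\le C,\qquad |\na\bS(h)(x)|\le C\min\big(\La(1),\,1+\|h\|_{Dini}\big),\label{S1}\\
\|\na\bS(h)-\na\bS(h)(x)\|_{L^q(\pa\Om\cap B(x,R))}\le CR^{\frac{n-1}q}\La(R),\label{S2}\\
|\bS(h)(z)-\bS(h)(x)-\na\bS(h)(x)\cdot(z-x)|\le CR\La(R)\quad\mbox{for }|z-x|\le R.\label{S3}
\end{gather}
\end{lemm}

\begin{proof}
Projecting the patch onto $\Pi$ changes $\na E(x-y)\,d\sigma(y)$ by $O(|y'|^{2-n})\,dy'$. Hence
\begin{equation}\label{flat}
\na\bS(h)(x)=\int_{|y'|<r_0}\na E(-y',d)\,h(y',\psi(y'))\,dy'+O(1).
\end{equation}
The kernel is $O((d+|y'|)^{1-n})$. Its last component is $-\frac12$ times the harmonic Poisson kernel. Its other components are odd in $y'$, so in them we may subtract $h(0)$ from $h$. This gives \eqref{S1}.

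Write $h=h_1+h_2$, where $h_1$ is the restriction of $h$ to $B(x,2R)$. By (P1), $\|\na\bS(h_1)\|_{L^q(\pa\Om)}\le CR^{(n-1)/q}$. For $|z-x|\le R$, direct integration gives
\[
|\na\bS(h_1)(x)|\le C\La(R),\quad |\bS(h_1)(z)-\bS(h_1)(x)|\le CR,\quad |\na^2\bS(h_2)(z)|\le C/R .
\]
These bounds imply \eqref{S2} and \eqref{S3}.
\end{proof}

Up to a bounded error, the composite potential acts as an average in time.

\begin{lemm}\label{composite}
If $|f|\le1$ on $\pa\Om\times(0,T)$, then
\[
\na\bT(f)_T(x,t)=-2\int_0^tk(d,t-s)\,\na\bS(f)_T(x,s)\,ds+O(1).
\]
\end{lemm}

\begin{proof}
On $\Pi$ we have $\pa_{N(z)}\Ga(x-z,t)=-\frac12k(x_n,t)\Ga'(x'-z',t)$, where $\Ga'$ is the heat kernel of $\R^{n-1}$. So for $i<n$,
\[
\pa_i\bT(f)(x,t)=-2\int_0^tk(d,t-s)\int_{\R^{n-1}}(\pa_i\Ga')(-z',t-s)\,\bS(f)(z',0,s)\,dz'\,ds .
\]
If $\bS(f)(\cdot,s)$ is replaced by its first order Taylor polynomial at $x$, the inner integral becomes $\pa_i\bS(f)(x,s)$. By \eqref{S3} with $R=d+|z'|$, the total error is at most
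\[
C\int_0^\infty k(d,t)\Big(1+\frac d{\sqrt t}\Big)\La(\sqrt t)\,dt .
\]
This integral is finite, and it is independent of $d$ by scaling.
\end{proof}

\section{Boundary estimate for the adjoint flow}

Let $\|\cdot\|_a$ and $\|\cdot\|_{2,a}$ be the norms of $L^a(\Om)$ and $W^{2,a}(\Om)$, and let $a'$ be the conjugate exponent. The only result on the Stokes equations that enters the proof is the following one, due to Farwig and Sohr \cite[Theorem 1.2]{FS} and valid in bounded $C^{1,1}$ domains.

Let $1<a<\infty$, $\lambda\ne0$ and $|\arg\lambda|\le3\pi/4$. For $F\in L^a(\Om)$ and $\gamma\in W^{1,a}(\Om)$ with $\int_\Om\gamma=0$, the problem
\begin{equation}\label{resolvent}
\lambda v-\De v+\na P=F,\qquad \dv v=\gamma,\qquad v|_{\pa\Om}=0
\end{equation}
has a unique solution $(v,P)\in W^{2,a}\times W^{1,a}$ with $\int_\Om P=0$, and
\begin{equation}\label{FS}
|\lambda|\|v\|_a+\|v\|_{2,a}+\|\na P\|_a\le C\big(\|F\|_a+\|\na\gamma\|_a+|\lambda|\|\gamma\|_{-1,a}\big).
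\end{equation}
Here $\|\gamma\|_{-1,a}=\sup\{|\int_\Om\gamma\eta|:\eta\in W^{1,a'}(\Om),\ \|\na\eta\|_{a'}\le1\}$ and $C=C(\Om,a)$.

Let $\bP$ be the Helmholtz projection and $A=-\bP\De$ the Stokes operator. If $v_\lambda$ solves \eqref{resolvent} with $\gamma=0$, then
\begin{equation}\label{contour}
e^{-tA}\bP F=\frac1{2\pi i}\int e^{\lambda t}v_\lambda\,d\lambda ,
\end{equation}
where the contour is the boundary of $\{|\lambda|\ge1/t,\ |\arg\lambda|\le3\pi/4\}$. On it, $\int|e^{\lambda t}|(t+|\lambda|^{-1})|d\lambda|\le C$. Thus \eqref{FS} and interpolation give, for all $t>0$,
\begin{equation}\label{semi}
\|e^{-tA}\bP F\|_a+t^{1/2}\|\na e^{-tA}\bP F\|_a+t\|e^{-tA}\bP F\|_{2,a}\le C\|F\|_a .
\end{equation}

We now fix
\[
q=n-\frac14,\qquad \frac1m=\frac1{q'}+\frac1n,\qquad B=B(x,d/2),\qquad r(t)=d+\frac td .
\]
Since $q<n$ we have $m>1$, and Sobolev's inequality gives $W^{1,m}\subset L^{q'}$ and $W^{1,q}\subset L^{m'}$. The next lemma is the core of the proof.

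\begin{lemm}\label{key}
Let $f$ be a vector field supported in $B$ with $|f|\le d^{-n}$, and let $\Phi(t)=e^{-tA}\bP f$. Then
\begin{gather}
\big\|(r(t)+|y-x|)\na\Phi(t)\big\|_{L^{q'}(\pa\Om)}\le Cd^{1-\frac nq}\,t^{-1+\frac1{2q}}\qquad(t>0),\label{key1}\\
\int_0^\infty\|\na\Phi(t)\|_m\,dt\le Cd^{1/4}.\label{key2}
\end{gather}
\end{lemm}

\begin{proof}
Put $\mu=d^{1-n/q}$, so that $\|f\|_m+d\|f\|_{q'}\le C\mu$.

\smallskip
\noindent{\it Decay in time.} The operator $e^{-tA}\bP$ is symmetric, and $B$ lies within distance $2d$ of $\pa\Om$. By Hardy's inequality and \eqref{semi}, for bounded $F$,
\[
\Big|\int_\Om\Phi(t)\cdot F\Big|=\Big|\int_Bf\cdot e^{-tA}\bP F\Big|\le C\mu d\,\|\na e^{-tA}\bP F\|_{m'}\le C\mu d\,t^{-1/2}\|F\|_{m'} .
\]
Hence $\|\Phi(t)\|_m\le C\mu\min(1,dt^{-1/2})$. Applying \eqref{semi} to $\Phi(t)=e^{-tA/2}\Phi(t/2)$, we get
\begin{equation}\label{grad}
\|\na\Phi(t)\|_m\le C\mu\min(t^{-1/2},t^{-1})\min(1,dt^{-1/2}).
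\end{equation}
The last minimum is at most $d^{1/2}t^{-1/4}$, and $\mu d^{1/2}\le Cd^{1/4}$ because $n/q\le 8/7$. This proves \eqref{key2}.

By \eqref{grad} and Sobolev's inequality, $\|\Phi(t)\|_{q'}\le C\mu d/t$. Also $\|\Phi(t)\|_{q'}\le C\|f\|_{q'}\le C\mu/d$. Therefore, using \eqref{semi} once more,
\begin{equation}\label{zeroth}
\|\Phi(t)\|_{q'}+t\|\Phi(t)\|_{2,q'}\le C\|\Phi(t/2)\|_{q'}\le C\mu/r(t).
\end{equation}

\smallskip
\noindent{\it Decay in space.} Let $\xi=y_j-x_j$, and let $(v,P)$ solve \eqref{resolvent} with $F=f$ and $\gamma=0$. Then
\[
\lambda(\xi v)-\De(\xi v)+\na(\xi P)=\xi f-2\pa_jv+Pe_j,\qquad \dv(\xi v)=v_j,\qquad \xi v|_{\pa\Om}=0 .
\]
In particular $\int_\Om v_j=0$. We have $\|\xi f\|_{q'}\le C\mu$. The two Sobolev embeddings and \eqref{FS} with $a=m$ give
\[
\|\na v\|_{q'}+\|P\|_{q'}+|\lambda|\|v_j\|_{-1,q'}\le C\big(\|v\|_{2,m}+\|\na P\|_m+|\lambda|\|v\|_m\big)\le C\mu .
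\]
So \eqref{FS} with $a=q'$, applied to $\xi v$, yields $|\lambda|\|\xi v\|_{q'}+\|\xi v\|_{2,q'}\le C\mu$. By \eqref{contour},
\begin{equation}\label{first}
\|\xi\Phi(t)\|_{q'}+t\|\xi\Phi(t)\|_{2,q'}\le C\mu .
\end{equation}

\smallskip
\noindent{\it Trace.} For $v\in W^{2,q'}(\Om)$ and $t>0$, the trace and interpolation inequalities give
\[
\|\na v\|_{L^{q'}(\pa\Om)}\le C\|v\|_{q'}^{\frac1{2q}}\|v\|_{2,q'}^{1-\frac1{2q}}\le Ct^{-1+\frac1{2q}}\big(\|v\|_{q'}+t\|v\|_{2,q'}\big).
\]
Apply this to $\Phi(t)$ and to $\xi\Phi(t)$ for $j=1,\dots,n$. Since $\na(\xi\Phi)=\xi\na\Phi$ on $\pa\Om$, \eqref{zeroth} and \eqref{first} give \eqref{key1}.
\end{proof}

\section{Maximum modulus estimate in a $C^2$ domain}

Theorem \ref{main} and Corollary \ref{dini} will be read off from one formula.

\begin{prop}\label{formula}
For almost every $(x,t)\in\Om\times(0,T)$,
\begin{equation}\label{form}
u(x,t)=2\na\bS(g\cdot N)(x,t)-2\int_0^tk(d,t-s)\,\na\bS(g\cdot N)_T(x,s)\,ds+O(M).
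\end{equation}
\end{prop}

Duality gives only averages over $B$. The following interior estimate turns them into point values.

\begin{lemm}\label{interior}
Let $w\in C((-\infty,T);L^1(B))$ solve the Stokes equations in $B\times(-\infty,T)$ in the sense of distributions. Then $|w(x,t)|\le Cd^{-n}\sup_{s\le t}\|w(s)\|_{L^1(B)}$.
\end{lemm}

\begin{proof}
By scaling we may take $d=1$. The pressure is harmonic, so $\De w$ solves the heat equation. Let $\chi(y,t)$ be a smooth cut-off function with small support, equal to $1$ near the origin. Then $Z=(\pa_t-\De)((1-\chi)\Ga)$ is smooth, has small support, and vanishes for $t<0$. Since $(\pa_t-\De)(\chi\Ga)=\delta-Z$, we have $\De w=Z*\De w=(\De Z)*w$ in $B(x,1/4)$. Hence $|\De w(t)|\le C\sup_{s\le t}\|w(s)\|_{L^1(B)}$ there, and the interior estimate for Poisson's equation finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{formula}]
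Convolution in $t$ with a smooth probability density supported in $(0,\epsilon)$ preserves \eqref{weak1} and \eqref{weak2}, commutes with the terms of \eqref{form}, and does not increase $M$. We may therefore assume that $u$ and $g$ are smooth in $t<T$, with values in $L^2(\Om)$ and $L^\infty(\pa\Om)$, and vanish for $t\le0$.

\smallskip
\noindent{\it Step 1. The normal data.} At each time put $h=(\frac12+K^*)^{-1}(g\cdot N)$ and $\phi=\bS(h)$. Then $|h|\le CM$ and $\pa_N\phi=g\cdot N$. Since $h=2g\cdot N-2K^*h$, (P2) and \eqref{S1} give
\begin{equation}\label{phi}
\na\phi(x,t)=2\na\bS(g\cdot N)(x,t)+O(M).
\end{equation}
By (P1), the harmonic field $\na\phi$ is the Poisson integral of its boundary values. Green's formula then shows that it satisfies \eqref{weak1} and \eqref{weak2} with $\na\phi|_{\pa\Om}$ in place of $g$; both sides of \eqref{weak2} are zero.

\smallskip
\noindent{\it Step 2. The boundary layer.} For $z>0$ let
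\[
\theta(z,t)=\int_0^tk(z,t-s)\,\na\phi(x,s)_T\,ds .
\]
This function is smooth up to $z=0$, with $\theta_t=\theta_{zz}$ and $\theta(0,t)=\na\phi(x,t)_T$. By \eqref{S1} and the scaling of $k$,
\begin{equation}\label{theta}
|\theta|+z|\theta_z|+z^2|\theta_{zz}|\le CM\La(1).
\end{equation}
Fix $\rho\in C^2(\R^n)$, positive in $\Om$ and equal to the signed distance near $\pa\Om$. Put
\[
\tau_i=(\pa_n\rho)e_i-(\pa_i\rho)e_n,\qquad U(y,t)=\sum_{i<n}\theta_i(\rho(y),t)\,\tau_i(y).
\]
The fields $\tau_i$ are $C^1$, with $\dv\tau_i=0$, $\tau_i\cdot\na\rho=0$ and $\tau_i(0)=e_i$. Hence $\dv U=0$ in $\Om$ and $U\cdot N=0$ on $\pa\Om$.

For $\varphi\in W_0^{1,m}(\Om)$ let $\mathcal R_t(\varphi)=\int_\Om(U_t\cdot\varphi+\na U:\na\varphi)$. We integrate by parts in the term where the gradient falls on $\theta_i(\rho,t)$. Omitting the sum over $i$ and the index, we obtain
\[
\mathcal R_t(\varphi)=\int_\Om\Big[\theta_{zz}(1-|\na\rho|^2)\tau-\theta_z\big(\tau\De\rho+(\na\rho\cdot\na)\tau\big)\Big]\cdot\varphi+\int_\Om\theta\,\na\tau:\na\varphi .
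\]
Since $|\na\rho|=1$ near $\pa\Om$, the bracket is $O(M\La(1)/\rho)$ by \eqref{theta}. Hardy's inequality gives
\begin{equation}\label{rem}
|\mathcal R_t(\varphi)|\le CM\La(1)\|\na\varphi\|_m .
\end{equation}

\smallskip
\noindent{\it Step 3. The remaining data.} Let $w=u-\na\phi+U$. By \eqref{weak1} we have $\bP w=w$. By \eqref{weak2}, for every $\varphi$ admitted there,
\begin{equation}\label{weq}
\int_\Om(w_t\cdot\varphi-w\cdot\De\varphi)=\mathcal R_t(\varphi)-\int_{\pa\Om}G(t)\cdot\pa_N\varphi\,d\sigma ,
\end{equation}
where $G=g-\na\phi+U$ on $\pa\Om$. Suppressing $t$, we can write
\[
G=g-\big(\na\phi-\na\phi(x)\big)-\pa_n\phi(x)e_n+\sum_{i<n}\pa_i\phi(x)(\tau_i-e_i).
\]
Let $R\ge d$. On $\pa\Om\cap B(x,R)$ we have $|\tau_i-e_i|\le C\min(R,1)$. Also $\min(R,1)\La(1)\le\La(R)$, because $\La$ is positive, increasing and concave. So \eqref{S1} and \eqref{S2} give
\[
\|G\|_{L^q(\pa\Om\cap B(x,R))}\le CMR^{\frac{n-1}q}\La(R).
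\]
As $q>n-1$, summation over $R=2^jr$, $j\ge0$, yields, uniformly in time,
\begin{equation}\label{G}
\Big\|\frac{G}{r+|y-x|}\Big\|_{L^q(\pa\Om)}\le CMr^{\frac{n-1}q-1}\La(r)\qquad(r\ge d).
\end{equation}

\smallskip
\noindent{\it Step 4. Duality.} Take $f$ and $\Phi$ as in Lemma \ref{key}. Since $\Phi_t=\bP\De\Phi$ and $\bP w=w$, the left side of \eqref{weq} at time $s$, with $\varphi=\Phi(t-s)$, equals $\frac d{ds}\int_\Om w(s)\cdot\Phi(t-s)$. Integration over $(0,t)$ gives
\[
\int_Bw(t)\cdot f=\int_0^t\mathcal R_{t-s}(\Phi(s))\,ds-\int_0^t\!\int_{\pa\Om}G(t-s)\cdot\pa_N\Phi(s)\,d\sigma\,ds .
\]
By \eqref{rem} and \eqref{key2}, the first term is at most $CM\La(1)d^{1/4}\le CM$ in modulus. For the second we use H\"older's inequality, \eqref{key1}, and \eqref{G} with $r=r(s)$. After the substitution $s\mapsto d^2s$ all powers of $d$ cancel, and the bound is
\[
CM\int_0^\infty s^{-1+\frac1{2q}}(1+s)^{-1+\frac{n-1}q}\log(3+s)\,ds .
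\]
This integral converges because $q>n-\frac12$. Taking the supremum over $f$, we find
\[
d^{-n}\|w(t)\|_{L^1(B)}\le CM\qquad\mbox{for all }t<T.
\]

\smallskip
\noindent{\it Step 5. The value at $x$.} In $B$, both $\rho$ and $y_n$ are comparable to $d$, while $\rho-y_n=O(d^2)$ and $\tau_i-e_i=O(d)$. So \eqref{theta} gives $|U-\theta(y_n,t)|\le CMd\La(1)\le CM$ there. Hence the bound of Step 4 also holds for $u-\na\phi+\theta(y_n,t)$. This field solves the Stokes equations in $B$, since $\theta(y_n,t)$ is a shear flow. By Lemma \ref{interior},
\[
u(x,t)=\na\phi(x,t)-\theta(d,t)+O(M).
\]
Together with \eqref{phi}, this is \eqref{form}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{dini}]
The normal component of \eqref{form} is $O(M)$ by the first bound in \eqref{S1}. In the tangential component, Lemma \ref{composite} replaces the term containing $k$ by $\na\bT(g\cdot N)_T+O(M)$. This proves the theorem. The corollary follows from \eqref{form}, the Dini bound in \eqref{S1}, and $\int_0^\infty k\,dt=1$.
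\end{proof}

\section{Other forms of the singular part}

The coefficients in Theorem \ref{main} are forced. Let $f=g\cdot N$ be independent of $t>0$ and equal to $\operatorname{sign}y_1$ near $0$. By \eqref{flat}, $|\pa_1\bS(f)(0,d)|$ grows like $\log(1/d)$. By Lemma \ref{composite},
\[
c_1\na\bS(f)_T+c_2\na\bT(f)_T=\Big(c_1-2c_2\int_0^tk(d,s)\,ds\Big)\na\bS(f)_T+O(|c_2|).
\]
Taking $t=d^2$ and $t=4d^2$, we see that this is bounded only if $c_1=c_2=0$.

In \cite[Section 4]{CC}, the variable $y$ of $\kappa$ is restricted to the patch and replaced by $(y',0)$. This replaces $\bS(f)$, inside $\bT(f)$, by a single layer potential on $\Pi$ with bounded density. The proofs of \eqref{S3} and Lemma \ref{composite} apply to it without change, and by \eqref{flat} its gradient at $x$ is $\na\bS(f)(x)+O(\|f\|_\infty)$. So Theorem \ref{main} holds for that kernel too.

Finally, let $\widetilde\bT$ be defined like $\bT$, with $\pa\Om$ in place of $\Pi$, and put
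\[
b(x,t)=-\pa_t\int_{\pa\Om}\Ga(x-z,t)N(z)\,d\sigma(z).
\]

\begin{prop}\label{curved}
Theorem \ref{main} remains true if $\na\bT(g\cdot N)_T$ is replaced by
\[
\na\widetilde\bT(g\cdot N)_T(x,t)-4\int_0^tb_T(x,t-s)\,\bS(g\cdot N)(x,s)\,ds .
\]
The integral term can be omitted if $\pa\Om$ is $C^{2,\alpha}$ for some $\alpha\in(0,1)$, with a constant depending also on $\alpha$. There are $C^2$ domains in which it cannot be omitted.
\end{prop}

\begin{proof}
Let $|f|\le1$, $i<n$, and $V(z,s)=\bS(f)(z,s)-\bS(f)(x,s)$. The $C^{1/2}(\R^n)$ seminorm of $V(\cdot,s)$ is at most $C$. Let $H$ and $H_0$ denote $\pa_{x_i}\pa_{N(z)}\Ga(x-z,t)$ on $\pa\Om$ and on $\Pi$, respectively. Then $\int_\Pi H_0=0$, and $\int_{\pa\Om}H=b_i$ by the divergence theorem. For the first assertion it therefore suffices to show that
\begin{equation}\label{compare}
\int_0^t\Big(\int_{\pa\Om}H(z,t-s)V(z,s)\,d\sigma-\int_\Pi H_0(z,t-s)V(z,s)\,d\sigma\Big)ds=O(1).
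\end{equation}
On the patch, $H\,d\sigma=H_1\,dz'$ with $H_1=\big((\pa_n-\na\psi\cdot\na')\pa_i\Ga\big)(-z',d-\psi,t)$. With $R=d+|z'|$, the bounds $|\na^j\Ga(y,t)|\le C(|y|+\sqrt t)^{-n-j}$ and the formula for $H_0$ give
\[
\int_0^\infty|H_1-H_0|\,dt\le CR^{1-n},\qquad\int_0^\infty|H_0|\,dt\le CdR^{-n-1}.
\]
Moreover $|V|\le CR^{1/2}$ and $|V(z',\psi,s)-V(z',0,s)|\le CR$. So the patch and its projection contribute at most $C\int_{|z'|<r_0}(R^{\frac32-n}+dR^{-n})\,dz'\le C$. The remaining parts of $\pa\Om$ and $\Pi$ stay at distance $r_0/2$ or more from $x$ and contribute $O(1)$. This proves \eqref{compare}.

Up to a term which is $O(1)$ in $L^1(0,\infty)$, we have
\[
b_i=-\int_{|z'|<r_0}\Ga_t(-z',d-\psi,t)\,\pa_i\psi\,dz' .
\]
Suppose $\psi\in C^{2,\alpha}$. Replace $d-\psi$ by $d$, and $\pa_i\psi$ by its linear part. The error in $L^1(0,\infty)$ is at most $C\int_{|z'|<r_0}R^{1+\alpha-n}dz'\le C$, and the new integral vanishes by oddness. Hence $\int_0^\infty|b_i|\,dt\le C$, which gives the second assertion.

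For the last assertion, choose $\chi\in C_c^\infty(\{\frac12<|z'|<1\})$ such that $\beta(t)=\int\Ga(z',0,t)\pa_1\chi\,dz'$ has $\beta(1)\ne0$. Note that $|\beta(t)|\le C\min(t,1/t)$. Let the boundary near $0$ be the graph of the $C^2$ function
\[
\psi(z')=\sum_{j\ge1}j^{-1}\ell_j^2\,\chi(z'/\ell_j),\qquad \ell_j=2^{-j^2}.
\]
As $t\to0$,
\[
W(t):=\int_{\pa\Om}\Ga(z,t)N_1\,d\sigma=\sum_jj^{-1}\beta(t/\ell_j^2)+O(t).
\]
Thus $W(\ell_j^2)-W(\ell_j\ell_{j+1})=\beta(1)/j+O(4^{-j})$, and $W$ has infinite variation on $(0,T)$. By Fatou's lemma, $\int_0^T|b_1(x,t)|\,dt\to\infty$ as $x=(0,d)\to0$. Fix a bounded $f_0$ with mean zero and $\bS(f_0)(0)\ne0$, and take $g(y,s)=\operatorname{sign}b_1(x,T-s)\,f_0(y)N(y)$. Then $M\le\|f_0\|_\infty$. The integral term is continuous, and its first component at $(x,T)$ equals $4\bS(f_0)(x)\int_0^T|b_1|\,dt$, which is unbounded as $d\to0$.
\end{proof}

\end{document}
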